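\documentclass{amsart}
\usepackage{amssymb}
\renewcommand{\mod}{\operatorname{mod}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\oH}{\overline{\Hom}}
\newcommand{\oR}{\overline{\rad}{}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Quotient closed subcategories of modules over Artin algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an Artin algebra. From its Auslander--Reiten quiver we construct a Coxeter group $W_A$ with an automorphism $\sigma$. We show that the cofinite quotient closed subcategories of $\mod A$ are in bijection with an explicit set of straight conjugacy classes in $W_A\rtimes\langle\sigma\rangle$. Classifications by Coxeter groups were previously known for hereditary algebras and for representation-directed algebras. As a consequence we prove Enomoto's conjecture that a representation-finite algebra has equally many quotient closed and submodule closed subcategories of each size.
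\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be an Artin algebra. A subcategory of the category $\mod A$ of finitely generated right $A$-modules is \emph{cofinite} if it misses only finitely many indecomposables. We classify the cofinite quotient closed subcategories of $\mod A$ in terms of a Coxeter group, with no hypothesis on $A$. All subcategories are full, and closed under isomorphisms, finite direct sums and direct summands.

The classification works as follows. We unroll the Auslander--Reiten quiver by considering pairs $(X,n)$, where $X$ is indecomposable and $n\in\Z$. Irreducible maps raise $n$ by one, and the translation $\tau$ lowers it by two. The $\tau$-orbits of pairs are the generators of a Coxeter group $W_A$, and the shift of $n$ is an automorphism $\sigma$ of $W_A$. A finite set $D$ of indecomposables gives an element $g_D=s_D\sigma$ of $W_A\rtimes\langle\sigma\rangle$, where $s_D$ is the product of the generators of the pairs $(X,0)$ with $X\in D$. We send the subcategory which misses exactly $D$ to the conjugacy class of $g_D$. On quotient closed subcategories this map is injective, and we determine its image. For $A$ representation-finite, the image consists of the classes containing some $g_E$ which is \emph{straight}, meaning that $\ell(g_E^n)=n\ell(g_E)$ for all $n\geq1$. For example, if $A$ is the path algebra of $1\to2$, then $W_A$ is a restricted product of copies of the symmetric group $\mathfrak S_3$, shifted by $\sigma$. Seven of the eight elements $g_E$ are straight, and they lie in six classes, one for each element of $\mathfrak S_3$.

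The subject goes back to Oppermann, Reiten and Thomas \cite{ORT}. For path algebras of acyclic quivers over algebraically closed fields, and for hereditary algebras over finite fields, they found a bijection between the cofinite quotient closed subcategories and the Weyl group. Gottwald \cite{Got} extended it to hereditary Artin algebras over arbitrary fields. Enomoto \cite{Eno} treated representation-directed algebras over algebraically closed fields, where the Weyl group is replaced by a lower Bruhat interval. In all these cases the relevant modules can be listed compatibly with the maps between them, and the missing modules form a leftmost reduced subword of the list. No such list exists in the presence of oriented cycles. This is why we work with periodic words, and with conjugacy classes in place of elements.

Enomoto also conjectured that, for a representation-finite algebra over a field, the numbers of quotient closed and of submodule closed subcategories with exactly $i$ indecomposables agree for all $i$ \cite[Conjecture 1.2]{Eno}. Over algebraically closed fields he proved this for Nakayama algebras, for algebras with radical square zero, for representation-directed algebras, and for the five smallest and five largest values of $i$. Our parametrization is invariant under duality in finite type, so it proves the conjecture in general.

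Our method is to compare both quotient closed subcategories and leftmost subwords with a system of linear inequalities. Criteria for quotient closedness in terms of the Auslander--Reiten quiver come from Iyama's theory of $\tau$-categories \cite{Iya}; see also \cite[Section 5]{Eno}. The equivalence of (a) and (b) in Theorem~\ref{criterion} is a criterion of this kind, although our proof does not use that theory. The sorting procedure we use is that of Reading \cite{Rea} and Armstrong \cite{Arm}. For straight elements in another setting, see \cite{HN}.

In Section~2 we construct $W_A$ and state the results. Sections~3 and~4 are combinatorial, and characterize leftmost subwords by inequalities. In Section~5 we relate these inequalities to modules, and in Section~6 we prove the main theorem. Section~7 treats finite type and Enomoto's conjecture. In Section~8 we recover the hereditary case.

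\section{Statement of main results}

In this section we define the objects which appear in the classification, state our results, and give an example.

Let $A$ be an Artin algebra over a commutative artinian ring $R$, and let $\ind A$ be the set of isomorphism classes of indecomposable modules. For $D\subseteq\ind A$, let $\C_D$ be the subcategory whose indecomposables are those not in $D$.

For $X,Y\in\ind A$, let $d(Y,X)$ be the multiplicity of $Y$ in the domain of the minimal right almost split map ending at $X$. Let $d'(Y,X)$ be the multiplicity of $X$ in the codomain of the minimal left almost split map starting at $Y$. Let $e_X$ be the length over $R$ of $\End(X)/\rad\End(X)$. We have
\begin{equation}\label{val1}
d(Y,X)e_Y=d'(Y,X)e_X,
\end{equation}
and, for $X$ non-projective,
\begin{equation}\label{val2}
e_{\tau X}=e_X,\qquad d(Y,X)=d'(\tau X,Y),\qquad d'(Y,X)=d(\tau X,Y);
\end{equation}
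see \cite[Chapters V and VII]{ARS}.

Put $\Omega_A=\ind A\times\Z$. We call $(X,n)$ a \emph{position} of \emph{degree} $n$, and set $\tau(X,n)=(\tau X,n-2)$ for $X$ non-projective. A $\tau$-orbit in $\Omega_A$ is called a \emph{letter}, and $S$ denotes the set of letters. The positions in a letter have distinct degrees, which form an interval in a residue class modulo $2$.

\begin{lemma}\label{cartan}
Let $i\neq j$ be letters. The numbers $d(Y,X)$ for $(X,n)\in i$, $(Y,n-1)\in j$, and $d'(X,Y)$ for $(X,n)\in i$, $(Y,n+1)\in j$, are all equal.
\end{lemma}

\begin{proof}
Index these pairs of positions by the smaller of their two degrees. The indices which occur form an interval in $\Z$. Two consecutive pairs have the form $\{\tau x,y\}$ and $\{y,x\}$, so they give the same number by \eqref{val2}.
\end{proof}

Let $a_{ij}$ be this common value, and put $a_{ij}=0$ if there are no such pairs. By \eqref{val1}, $a_{ij}=0$ if and only if $a_{ji}=0$. Let $W_A$ be the Coxeter group with generators $s_i$, $i\in S$, in which $s_is_j$ has order $2,3,4,6,\infty$ according as $a_{ij}a_{ji}$ is $0,1,2,3$, or at least $4$. For a position $x$ in the letter $i$ we also write $s_x=s_i$.

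The shift $(X,n)\mapsto(X,n+1)$ induces an automorphism $\sigma$ of $W_A$. We form the semidirect product of $W_A$ with an infinite cyclic group $\langle\sigma\rangle$, and extend the length function by $\ell(v\sigma^n)=\ell(v)$. The generators $s_{(X,0)}$ are distinct and commute. For a finite set $E\subseteq\ind A$ put
\[
s_E=\prod_{X\in E}s_{(X,0)},\qquad g_E=s_E\sigma .
\]
Then $\ell(g_E)=|E|$ and $g_E^n=s_E\,\sigma(s_E)\cdots\sigma^{n-1}(s_E)\,\sigma^n$.

Let $K_m$ be the set of letters containing a position of degree less than $m$, and let $W_{K_m}$ be the subgroup of $W_A$ which they generate. We say that $g_E$ is \emph{anchored} if there is a constant $B$ such that
\[
\ell(ug_E^n)\geq n\ell(g_E)-B\qquad\text{for all }n\geq1\text{ and all }u\in W_{K_0}.
\]
An anchored element is straight, since $\ell(g_E^n)$ is subadditive in $n$. Conjugate straight elements have equal length, because $\lim \ell(g^n)/n$ is invariant under conjugation.

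\begin{theorem}\label{main}
Let $A$ be an Artin algebra. Sending $\C_D$ to the conjugacy class of $g_D$ defines a bijection from the cofinite quotient closed subcategories of $\mod A$ to the conjugacy classes of $W_A\rtimes\langle\sigma\rangle$ which contain an anchored element $g_E$. The subcategory corresponding to the class of an anchored $g_E$ misses exactly $\ell(g_E)$ indecomposables.
\end{theorem}

The inverse map takes a class to its unique member $g_D$ satisfying condition (c) of the next theorem. The proof of Proposition~\ref{exist} gives a procedure for finding this member.

\begin{theorem}\label{criterion}
For a finite set $D\subseteq\ind A$ the following are equivalent.
\begin{itemize}
\item[(a)] $\C_D$ is quotient closed.
\item[(b)] There is a function $\mu\colon\ind A\to\Z_{\geq0}$ with support $D$ such that $\mu(X)+\mu(\tau X)\leq\sum_Yd(Y,X)\mu(Y)$ for all non-projective $X\in D$.
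\item[(c)] The word $s_{(X,0)}\,\sigma(s_D)\,\sigma^2(s_D)\cdots\sigma^n(s_D)$ is reduced for all $X\in\ind A$ and all $n\geq0$.
\end{itemize}
\end{theorem}

In finite type the answer is simpler, and it is left-right symmetric.

\begin{theorem}\label{finite}
Let $A$ be representation-finite. Then $g_E$ is anchored if and only if it is straight. Each conjugacy class containing a straight element $g_E$ contains exactly one straight $g_D$ with $\C_D$ quotient closed, and exactly one straight $g_{D'}$ with $\C_{D'}$ submodule closed. All quotient closed and all submodule closed subcategories arise in this way, and $|D|=|D'|$.
\end{theorem}

\begin{corollary}[Enomoto's conjecture]\label{equi}
Let $A$ be a representation-finite Artin algebra. For every $i$, the number of quotient closed subcategories of $\mod A$ with exactly $i$ indecomposables equals the number of submodule closed subcategories with exactly $i$ indecomposables.
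\end{corollary}

\begin{example}
Let $A$ be the self-injective Nakayama algebra with two simples $S_1,S_2$, indecomposable projectives $P_1,P_2$, and radical square zero. Then $\tau S_1=S_2$ and $\tau S_2=S_1$. The generator $r_n=s_{(S_1,n)}=s_{(S_2,n-2)}$ depends only on $n$ modulo $4$, and the $r_n$ commute with each other. The generator $p_0=s_{(P_1,0)}$ commutes with $r_0,r_2,r_3$, but not with $r_1$.

The quotient closed subcategory missing $P_1$ and $S_1$ gives the element $p_0r_0\sigma$. We compute
\[
(r_2r_3)(p_0r_0\sigma)(r_2r_3)^{-1}=r_2r_3\,p_0r_0\,r_0r_3\,\sigma=p_0r_2\sigma .
\]
So its partner in Theorem~\ref{finite} is the submodule closed subcategory missing $P_1$ and $S_2$.
\end{example}

\section{Results on Coxeter groups}\label{coxeter}

In this section we introduce a class of words which includes $\Omega_A$, and prove two lemmas about them. The first concerns sorting, and the second is a positivity statement.

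Let $S$ be any set, and let $a_{ij}$, for $i\neq j$ in $S$, be non-negative integers with $a_{ij}=0$ if and only if $a_{ji}=0$. Define the Coxeter group $W$ as in Section~2. Every element lies in a standard parabolic subgroup of finite rank, so the usual theory applies even if $S$ is infinite. We write $\leq$ for the Bruhat order. The group acts on $\bigoplus_i\Z\alpha_i$ by $s_j\alpha_j=-\alpha_j$ and $s_j\alpha_i=\alpha_i+a_{ij}\alpha_j$ for $i\ne j$. The coefficients of $v\alpha_i$ are all non-negative if $vs_i>v$, and all non-positive otherwise \cite[Chapter 3]{Kac}.

We recall some facts from \cite[Sections 2.4 and 2.5]{BB}. For $J\subseteq S$, each $v\in W$ factors uniquely as $v=\rho_J(v)\pi_J(v)$, where $\rho_J(v)\in W_J$ and $\pi_J(v)$ has no left descent in $J$. We have $\ell(u\pi_J(v))=\ell(u)+\ell(\pi_J(v))$ for all $u\in W_J$, and $\pi_J$ preserves the Bruhat order. By Deodhar's lemma, replacing $v$ by $vs_i$ multiplies one of $\rho_J(v)$, $\pi_J(v)$ on the right by a simple reflection, and leaves the other unchanged. Writing $\partial(u,v)=\ell(u^{-1}v)$, we deduce that
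\begin{equation}\label{lip}
\partial(\rho_J(u),\rho_J(v))+\partial(\pi_J(u),\pi_J(v))\leq\partial(u,v).
\end{equation}

A \emph{layered word} of period $h\geq2$ is a set $\Omega$ of positions $x$, each with a letter $i(x)\in S$ and a degree $\deg x\in\Z$, together with residue classes $\varepsilon_j\in\Z/h\Z$ for $j\in S$, such that:
\begin{itemize}
\item the positions with letter $j$ have distinct degrees, which form an interval in the class $\varepsilon_j$;
\item $\varepsilon_i\neq\varepsilon_j$ whenever $a_{ij}\neq0$.
\end{itemize}
We abbreviate $s_x=s_{i(x)}$ and $\alpha_x=\alpha_{i(x)}$. Let $\tau x$ be the position with letter $i(x)$ and degree $\deg x-h$. If there is none, we call $x$ \emph{projective}. Put $d(y,x)=a_{i(x)i(y)}$ if $0<\deg x-\deg y<h$, and $d(y,x)=0$ otherwise. By Lemma~\ref{cartan}, $\Omega_A$ is a layered word of period $2$, in which $d((Y,n-1),(X,n))=d(Y,X)$.

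Let $L_k$ be the set of letters occurring in degree $k$. The corresponding generators commute. A subset $D\subseteq\Omega$ is \emph{thin} if the set $D_k$ of its positions of degree $k$ is finite for each $k$. For a bounded interval $I$, we read the positions of $D$ with degree in $I$ in order of increasing degree. This gives a word $D_I$, whose product we denote by $s(D_I)$. We call a thin set $D$ \emph{leftmost} if the word $s_pD_{(\deg p,\,n]}$ is reduced for all $p\in\Omega$ and all $n\geq\deg p$. In that case all the words $D_I$ are reduced, as one sees by adding one layer at a time on the left. Condition (c) of Theorem~\ref{criterion} says that $D\times\Z$ is leftmost in $\Omega_A$.

We \emph{sort} an element $v\in W$ as follows. Put $v^{[0]}=v$ and $v^{[k+1]}=\pi_{L_k}(v^{[k]})$. Let $G_k(v)$ be the finite set of positions of degree $k$ whose product is $\rho_{L_k}(v^{[k]})$.

\begin{lemma}\label{sorting}
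\begin{enumerate}
\item The map $v\mapsto v^{[k]}$ preserves the Bruhat order.
\item We have $\sum_{k\geq0}|G_k(u)\mathbin{\triangle}G_k(v)|\leq\partial(u,v)$, where $\triangle$ denotes symmetric difference.
\item If $D$ is leftmost and $v=s(D_{[0,n)})$, then $v^{[k]}=s(D_{[k,n)})$ for $0\leq k\leq n$, and $G_k(v)=D_k$ for $0\leq k<n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because each $\pi_{L_k}$ preserves the order. For (2), apply \eqref{lip} to $u^{[k]}$ and $v^{[k]}$ with $J=L_k$, and sum over $k$. Part (3) follows by induction on $k$, since $s(D_{(k,n)})$ has no left descent in $L_k$.
\end{proof}

We next deform the action of $W$. When $a_{ij}\neq0$, let $\kappa_{ij}\in\{1,\dots,h-1\}$ represent $\varepsilon_i-\varepsilon_j$, so that $\kappa_{ij}+\kappa_{ji}=h$. Define operators on $V=\bigoplus_i\Z[t]\alpha_i$ by
\[
T_j\alpha_j=-t^h\alpha_j,\qquad T_j\alpha_i=\alpha_i+a_{ij}t^{\kappa_{ij}}\alpha_j\quad(i\neq j).
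\]
Thus $T_j$ changes only the coefficient of $\alpha_j$, and specializes to $s_j$ at $t=1$. This is a version of the reflection representation of the Hecke algebra \cite{CIK}. The proof of the next lemma follows the usual argument for $t=1$ \cite[Section 5.4]{Hum}.

\begin{lemma}\label{positive}
If the word $s_{i_1}\cdots s_{i_r}s_i$ is reduced, then all coefficients of $T_{i_1}\cdots T_{i_r}\alpha_i$ lie in $\Z_{\geq0}[t]$.
\end{lemma}

\begin{proof}
We begin with two letters $i\neq j$. If $a_{ij}=0$, then $T_i$ and $T_j$ commute and $T_j\alpha_i=\alpha_i$. Suppose $a_{ij}\neq0$. We have
\[
T_i(ct^e\alpha_i+c't^{e+\kappa_{ij}}\alpha_j)=(a_{ji}c'-c)t^{e+h}\alpha_i+c't^{e+\kappa_{ij}}\alpha_j .
\]
The result has the same form, with $i$ and $j$ interchanged. So for an alternating word $u$ ending in $s_j$, the corresponding product $T_u$ sends $\alpha_i$ to the vector obtained from $u\alpha_i$ by multiplying each coefficient by a power of $t$. This proves the lemma for words in two letters.

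Now we check the braid relations. Let $s_is_j$ have finite order $m\geq3$, and take $u$ as above of length $m-1$. Then $us_i=s_{i'}u$ with $i'\in\{i,j\}$. Hence $u\alpha_i$, and therefore $T_u\alpha_i$, is a multiple of $\alpha_{i'}$. The two sides of the braid relation are $T_uT_i$ and $T_{i'}T_u$, and both send $\alpha_i$ to $-t^hT_u\alpha_i$. By symmetry they also agree on $\alpha_j$. Over $\mathbb Q(t)$, the span of $\alpha_i,\alpha_j$ is complementary to the common fixed space of $T_i,T_j$, because the determinant $(1+t^h)^2-a_{ij}a_{ji}t^h$ is non-zero. So the braid relation holds on $V$, and $T_w$ is well defined by any reduced word for $w$.

Finally, suppose $ws_i>w\neq1$, and use induction on $\ell(w)$. Choose $j$ with $ws_j<w$. Write $w=vu$, with $u\in W_{\{i,j\}}$ and $v$ minimal in $vW_{\{i,j\}}$. Then $\ell(v)<\ell(w)$, $vs_i>v$, $vs_j>v$ and $us_i>u$. So $T_w\alpha_i=T_vT_u\alpha_i$ is a combination of $T_v\alpha_i$ and $T_v\alpha_j$ with coefficients in $\Z_{\geq0}[t]$, and the induction hypothesis applies.
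\end{proof}

\section{Describing leftmost subwords}

In this section we show that being leftmost is governed by inequalities which involve only nearby positions.

Let $D$ be a thin subset of a layered word $\Omega$. Functions on $D$ are extended by zero, and terms involving an undefined $\tau x$ or $\tau^{-1}x$ are read as zero. Define a matrix $M$, with rows and columns indexed by $D$, by
\[
(M\mu)(x)=\mu(x)+\mu(\tau x)-\sum_{y\in D}d(y,x)\mu(y).
\]
A function $\mu\colon D\to\Z_{>0}$ is \emph{superadditive} if $(M\mu)(x)\leq0$ for every non-projective $x\in D$. The matrix $M$ is unitriangular with respect to degree, and $D$ is thin. Hence $M$ has a unitriangular two-sided inverse $H$ with integer entries. The equation $HM=1$ reads
\begin{equation}\label{rec}
H(x,y)+H(x,\tau^{-1}y)-\sum_{z\in D}H(x,z)d(y,z)=\delta_{xy}\qquad(x,y\in D).
\end{equation}

Fix $x\in D$ of degree $n$. For $k\leq n$, let $\gamma_k\in V$ be the result of applying to $\alpha_x$ the product of the operators $T_j$ along the word $D_{[k,n)}$.

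\begin{lemma}\label{top}
If $y\in D$ has degree $k\leq n$, then $H(x,y)$ is the coefficient of $t^{n-k}\alpha_y$ in $\gamma_k$.
\end{lemma}

\begin{proof}
For $j\in S$, let $k_j$ be the least integer $\geq k$ in the class $\varepsilon_j$, and let $\gamma_k[j]$ be the coefficient of $\alpha_j$ in $\gamma_k$. We prove the following by descending induction on $k$. The polynomial $\gamma_k[j]$ has degree at most $n-k_j$. Its coefficient at $t^{n-k_j}$ is $H(x,y)$ if $D$ has a position $y$ with letter $j$ and degree $k_j$, and is zero otherwise.

This is clear for $k=n$, so let $k<n$. If $k\notin\varepsilon_j$, nothing changes for $j$ in passing from $k+1$ to $k$. Suppose $k\in\varepsilon_j$. If $D_k$ has no position with letter $j$, then $\gamma_k[j]=\gamma_{k+1}[j]$ has degree at most $n-k-h$, as required. If $y$ is such a position, then
\[
\gamma_k[j]=-t^h\gamma_{k+1}[j]+\sum_{i\neq j}a_{ij}t^{\kappa_{ij}}\gamma_{k+1}[i].
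\]
Here $(k+1)_j=k+h$, and $(k+1)_i=k+\kappa_{ij}$ when $a_{ij}\ne0$. So the degree is at most $n-k$, and the coefficient at $t^{n-k}$ is $-H(x,\tau^{-1}y)+\sum_zH(x,z)d(y,z)$. This equals $H(x,y)$ by \eqref{rec}.
\end{proof}

\begin{theorem}\label{comb}
Let $D\subseteq\Omega$ be thin.
\begin{enumerate}
\item If $D$ admits a superadditive function, then $D$ is leftmost.
\item If $D$ is leftmost and its degrees are bounded above, then $D$ admits a superadditive function.
\item If $D$ is leftmost, then all entries of $H$ are non-negative.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (3) is immediate from Lemmas~\ref{positive} and~\ref{top}.

(2) Let $n$ bound the degrees in $D$. Put $w_m=s(D_{(m,n]})^{-1}$, and $\beta_x=w_{\deg x}\alpha_x$ for $x\in\Omega$. Since $D$ is leftmost, the sum $\lambda(x)$ of the coefficients of $\beta_x$ is positive. Let $x\in D$ be non-projective of degree $k$. Then $w_{k-1}\alpha_x=-\beta_x$, and
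\[
w_{m-1}\alpha_x=w_m\alpha_x+\sum_{y\in D_m}d(y,x)\beta_y\qquad(k-h<m<k).
\]
Summing, we get $\beta_{\tau x}+\beta_x=\sum_{y\in D}d(y,x)\beta_y$. As $\lambda(\tau x)>0$, the restriction of $\lambda$ to $D$ is superadditive, whether or not $\tau x$ lies in $D$.

(1) Let $\mu$ be superadditive, and suppose $D$ is not leftmost. Choose $p\in\Omega$, of degree $k$ say, and $n>k$, such that $s_pD_{(k,n]}$ is not reduced and $n-k$ is minimal. By minimality, $D_{(k,n]}$ and $s_pD_{(k,n)}$ are reduced. Put $u=s(D_{(k,n)})$. The generators in $D_n$ commute, so some $x\in D_n$ gives a right descent of $s_pu$, while $us_x>u$. Thus $u\alpha_x$ is positive and $s_pu\alpha_x$ is negative, so $u\alpha_x$ is a multiple of $\alpha_p$.

Consider the vectors $\gamma_m$ attached to $x$. For $k<m\leq n$ they have coefficients in $\Z_{\geq0}[t]$, by Lemma~\ref{positive}. Since $\gamma_{k+1}$ specializes to $u\alpha_x$, it lies in $\Z[t]\alpha_p$. Define $f$ on $D$ by $f(y)=H(x,y)$ if $\deg y>k$, and $f(y)=0$ otherwise. It has finite support, and $f\geq0$ by Lemma~\ref{top}.

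Let $y\in D$ have degree in $(k,n]$, and suppose that $y$ is projective or that $\deg y<k+h$. Then the letter of $y$ does not occur in the degrees $[k,\deg y)$. So $i(y)\neq i(p)$, and the coefficient of $\alpha_y$ in $\gamma_{\deg y}$ is the same as in $\gamma_{k+1}$, namely zero. By Lemma~\ref{top}, $f$ therefore vanishes on projective positions and in all degrees less than $k+h$.

Regard $f$ as a row vector. For $\deg y>k$ we have $(fM)(y)=\delta_{xy}$ by \eqref{rec}. For $\deg y\leq k$ we have $(fM)(y)=f(\tau^{-1}y)\geq0$, since $d(y,z)\neq0$ forces $\deg z<k+h$. Hence
\[
0<\mu(x)\leq\sum_y(fM)(y)\mu(y)=\sum_zf(z)(M\mu)(z)\leq0,
\]
which is a contradiction.
\end{proof}

\section{Connection between leftmost subwords and quotient closed subcategories}

In this section we prove Theorem~\ref{criterion}. We fix a finite set $D\subseteq\ind A$, and let $M$ and $H$ be the matrices of the thin subset $D\times\Z$ of $\Omega_A$. They are invariant under the shift. Write $\oH$ for morphisms modulo those which factor through $\C_D$.

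\begin{lemma}\label{trace}
If $\C_D$ is quotient closed, then condition {\rm(b)} of Theorem~\ref{criterion} holds.
\end{lemma}

\begin{proof}
For a module $X$, let $\tr X$ be the sum of the images of all maps from $\C_D$ to $X$. It belongs to $\C_D$. Let $\mu(X)$ be the length of $X/\tr X$. Then $\mu$ is additive on direct sums, and its support in $\ind A$ is $D$.

Let $X\in D$ be non-projective, with almost split sequence
\[
0\to\tau X\to U\xrightarrow{q}X\to0 .
\]
The submodule $q(\tr U)$ of $X$ is contained in $\tr X$, so it is proper. Its inclusion into $X$ therefore lifts to a map $f\colon q(\tr U)\to U$. The map $u\mapsto u-fq(u)$ sends $\tr U$ into $\tau X$, and is the identity on $\tau X\cap\tr U$. Hence $\tau X\cap\tr U\subseteq\tr(\tau X)$. Now $U/\tr U$ is an extension of $X/q(\tr U)$ by $\tau X/(\tau X\cap\tr U)$, so $\mu(U)\geq\mu(X)+\mu(\tau X)$.
\end{proof}

For the converse we use a filtered inequality of Golod--Shafarevich type.

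\begin{proposition}\label{bound}
Suppose that $D\times\Z$ is leftmost, and let $X\in D$ and $x=(X,0)$.
\begin{enumerate}
\item For $Y\in D$, the sum $\sum_mH(x,(Y,m))$ is at most the length over $R$ of $\oH(Y,X)$, divided by $e_Y$.
\item We have $H(x,(P,m))>0$ for some projective $P\in D$ and some $m\leq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\oR^k$ be the image in $\oH$ of the $k$-th power of the radical of $\mod A$, with $\oR^k=\oH$ for $k\leq0$. Let $e_YF_k(Y)$ be the length over $R$ of $(\oH/\oR^k)(Y,X)$. Then $F_k(Y)=0$ if $k\leq0$ or $Y\notin D$.

Let $Y\in D$, and let $\iota\colon Y\to U$ be minimal left almost split. Its cokernel is $\tau^{-1}Y$, which is zero if $Y$ is injective. The sequence
\[
\oH(\tau^{-1}Y,X)\to\oH(U,X)\to\oR(Y,X)\to0
\]
is exact. To check this in the middle, suppose that $f\iota=f_2f_1$ with $f_1\colon Y\to C$ and $C\in\C_D$. Since $Y\in D$, the map $f_1$ is not a split monomorphism, so $f_1=f_3\iota$. Then $f-f_2f_3$ factors through the cokernel of $\iota$, as required.

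For $k\geq1$ we have $\rad^k(Y,X)=\rad^{k-1}(U,X)\iota$. So we obtain an exact sequence
\[
(\oH/\oR^{k-2})(\tau^{-1}Y,X)\to(\oH/\oR^{k-1})(U,X)\to(\oR/\oR^k)(Y,X)\to0 .
\]
Moreover $(\oH/\oR)(Y,X)$ has length $e_Y\delta_{XY}$. Taking lengths, and using \eqref{val1} and \eqref{val2}, we find
\[
F_k(Y)+F_{k-2}(\tau^{-1}Y)-\sum_Zd(Y,Z)F_{k-1}(Z)\geq\delta_{XY}\qquad(k\geq1).
\]
Define a row vector $F$ on $D\times\Z$ by $F(Y,-k)=F_{k+1}(Y)$. It vanishes in positive degrees. The inequalities say that $FM$ is non-negative, and is at least $1$ at $(X,-k)$ for all $k\geq0$. Now $F=(FM)H$, where all sums are finite, and $H\geq0$ by Theorem~\ref{comb}(3). Therefore, for every $n\geq0$,
\[
F_{n+1}(Y)\geq\sum_{k=0}^nH((X,-k),(Y,-n))=\sum_{m=-n}^0H(x,(Y,m)).
\]
This proves (1).

(2) The entries of $H$ are non-negative integers, so by (1) the row $H(x,-)$ has finite support. The set $D\times\Z_{\leq0}$ is leftmost, so it has a superadditive function $\lambda$ by Theorem~\ref{comb}(2). Then
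\[
0<\lambda(x)=\sum_{\deg z\leq0}H(x,z)(M\lambda)(z).
\]
The terms with $z$ non-projective are non-positive, so $H(x,z)>0$ for some projective $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Lemma~\ref{trace} shows that (a) implies (b). Given (b), the function $(X,n)\mapsto\mu(X)$ is superadditive on $D\times\Z$, so (c) follows from Theorem~\ref{comb}(1).

Assume (c), and let $X\in D$. By Proposition~\ref{bound}, some map from a projective module to $X$ does not factor through $\C_D$. Hence $X$ is not a quotient of an object of $\C_D$. So no quotient of an object of $\C_D$ has a summand in $D$, which is (a).
\end{proof}

\section{Proof of the main theorem}

In this section we prove Theorem~\ref{main}. We work in $\Omega_A$, and write $\pi_m$ and $\rho_m$ for $\pi_{K_m}$ and $\rho_{K_m}$. Note that $\sigma(K_m)=K_{m+1}=K_m\cup L_m$. For a finite set $E\subseteq\ind A$ put
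\[
v_n(E)=s_E\,\sigma(s_E)\cdots\sigma^{n-1}(s_E),\qquad\text{so that}\quad g_E^n=v_n(E)\sigma^n.
\]

The key point for injectivity is that sorting forgets a left factor from $W_{K_m}$ after a bounded number of steps.

\begin{lemma}\label{forget}
Let $\C_D$ be cofinite and quotient closed. There is an $N\geq0$ such that the following hold for all $m\geq0$ and $n\geq m+N$, where $\eta=\pi_m(v_n(D))$.
\begin{enumerate}
\item $\ell(\eta)\geq(n-m-N)|D|$.
\item $G_k(\eta)=D\times\{k\}$ for $m+N\leq k<n$.
\end{enumerate}
In particular, $g_D$ is anchored.
\end{lemma}

\begin{proof}
By Theorem~\ref{criterion}, $D\times\Z$ is leftmost, so its matrix $H$ is non-negative. By Proposition~\ref{bound}(2) and shift invariance, we can choose $N$ such that each $x\in D\times\Z$ has $H(x,p)>0$ for some projective $p$ with $\deg p\geq\deg x-N$. Put
\[
\mu(x)=\sum_pH(x,p),
\]
where $p$ runs over the projective positions in $D\times\Z$ of degree at least $m$. Let $D^\flat$ be the support of $\mu$. Then
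\[
D\times\Z_{\geq m+N}\subseteq D^\flat\subseteq D\times\Z_{\geq m}.
\]
Since $MH=1$, the function $M\mu$ vanishes at all non-projective positions. So $\mu$ is superadditive on $D^\flat$, and $D^\flat$ is leftmost by Theorem~\ref{comb}(1).

Put $u=s(D^\flat_{[0,n)})$ and $v=v_n(D)$. Then $u\leq v$, since $u$ is the product of a subword of a reduced word for $v$. Every letter in $K_m$ has a position of degree less than $m$, and $D^\flat$ is leftmost, so $u$ has no left descent in $K_m$. Therefore
\[
u=\pi_m(u)\leq\pi_m(v)=\eta\leq v .
\]
This gives (1). For $m+N\leq k<n$, Lemma~\ref{sorting}(3) shows that $u^{[k]}=v^{[k]}$. By Lemma~\ref{sorting}(1), it follows that $\eta^{[k]}=v^{[k]}$. Hence $G_k(\eta)=G_k(v)=D\times\{k\}$, which is (2). The last assertion is (1) for $m=0$.
\end{proof}

\begin{proposition}\label{unique}
If $\C_D$ and $\C_{D'}$ are cofinite and quotient closed, and $g_D$ is conjugate to $g_{D'}$, then $D=D'$.
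\end{proposition}

\begin{proof}
Write $g_{D'}=wg_Dw^{-1}$. Multiplying $w$ on the right by a power of $g_D$, we may assume $w\in W_A$. Then
\[
v_n(D')=w\,v_n(D)\,\sigma^n(w)^{-1}.
\]
Choose $m\geq0$ with $w\in W_{K_m}$. Put $\eta=\pi_m(v_n(D))=\pi_m(wv_n(D))$ and $\eta'=\pi_m(v_n(D'))$. By \eqref{lip} we have $\partial(\eta,\eta')\leq\ell(w)$. Take $N$ as in Lemma~\ref{forget} for both $D$ and $D'$. That lemma and Lemma~\ref{sorting}(2) give
\[
(n-m-N)\,|D\mathbin{\triangle}D'|\leq\ell(w)
\]
for all large $n$. Hence $D=D'$.
\end{proof}

For surjectivity we iterate one step of the sorting procedure until it stabilizes. The argument is reminiscent of partial conjugation in Coxeter groups \cite{He}.

\begin{proposition}\label{exist}
If $g_E$ is anchored, then it is conjugate to some $g_D$ with $\C_D$ cofinite and quotient closed, and $|D|=|E|$.
\end{proposition}

\begin{proof}
Write $v_n=v_n(E)$ and $\eta_n=\pi_0(v_n)$. Since $g_E$ is straight, $v_{n+1}$ is obtained from $v_n$ by a sequence of right multiplications by generators, each of which increases the length. By Deodhar's lemma, either $\rho_0(v_{n+1})=\rho_0(v_n)$ or $\rho_0(v_{n+1})$ is longer. These lengths are bounded because $g_E$ is anchored. So there are $a\in W_{K_0}$ and $n_0$ with $v_n=a\eta_n$ for all $n\geq n_0$.

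For such $n$ we have $v_{n+1}=s_E\,\sigma(a)\,\sigma(\eta_n)$. Here $s_E\sigma(a)\in W_{K_1}$, while $\sigma(\eta_n)$ has no left descent in $K_1$. Put $b=\pi_0(s_E\sigma(a))\in W_{K_1}$. Then $b\sigma(\eta_n)$ has no left descent in $K_0$. Comparing with $v_{n+1}=a\eta_{n+1}$, we obtain
\begin{equation}\label{ab}
s_E\,\sigma(a)=ab,\qquad\eta_{n+1}=b\,\sigma(\eta_n),\qquad\ell(b)=\ell(\eta_{n+1})-\ell(\eta_n)=|E|.
\end{equation}

Define $\Phi\colon W_{K_0}\to W_{K_0}$ by
\[
\Phi(c)=\sigma^{-1}\bigl(\pi_{L_0}(cb)\bigr).
\]
Since $\ell(cb)=\ell(c)+\ell(b)$ for $c\in W_{K_0}$, the map $c\mapsto cb$ preserves the Bruhat order, and hence so does $\Phi$. By \eqref{ab}, $\Phi(a)=\sigma^{-1}(\pi_{L_0}(\sigma(a)))\leq a$. So the sequence $a\geq\Phi(a)\geq\Phi^2(a)\geq\cdots$ reaches a fixed point $c$. This means that
\[
cb=s_D\,\sigma(c)
\]
for a finite set $D\subseteq\ind A$, where $\sigma(c)$ has no left descent in $L_0$. Comparing lengths gives $|D|=\ell(b)=|E|$. In the semidirect product, $g_D=c(b\sigma)c^{-1}$ and $g_E=a(b\sigma)a^{-1}$, so $g_D$ and $g_E$ are conjugate.

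It remains to check condition (c) of Theorem~\ref{criterion}. For $n\geq n_0$ put $y_n=c\eta_n$, an element of length $\ell(c)+\ell(\eta_n)$. By \eqref{ab},
\[
y_{n+1}=s_D\,\sigma(y_n),\qquad\ell(y_{n+1})=|D|+\ell(y_n).
\]
So for each $r\geq0$ the lengths add in the factorization
\[
\sigma(y_{n_0+r})=\sigma(s_D)\cdots\sigma^r(s_D)\cdot\sigma^{r+1}(y_{n_0}).
\]
The left hand side is $\sigma(c)\sigma(\eta_{n_0+r})$. Its first factor lies in $W_{K_1}$ and has no left descent in $L_0\subseteq K_1$, and its second factor has no left descent in $K_1$. So it has no left descent in $L_0$. Therefore $s_{(X,0)}\sigma(s_D)\cdots\sigma^r(s_D)$ is reduced for every $X\in\ind A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The map is well defined by Lemma~\ref{forget} and injective by Proposition~\ref{unique}. Proposition~\ref{exist} gives surjectivity, as well as the number of missing indecomposables.
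\end{proof}

\section{Submodule closed subcategories}

In this section we prove Theorem~\ref{finite} and Corollary~\ref{equi}, and show that the assumption of finite type is needed.

Let $A$ be representation-finite, and put $N=|\ind A|$. Let $J\subseteq S$ be the set of letters coming from $\tau$-periodic modules. Every other letter has at most $N$ positions. The next lemma is essentially Riedtmann's theorem on stable components. We include the argument of Happel, Preiser and Ringel \cite{HPR} in our notation.

\begin{lemma}\label{periodic}
The group $W_J$ is finite.
\end{lemma}

\begin{proof}
Each letter in $J$ has a position of degree $0$ or $1$, so $J$ is finite. For $i\in J$, let $f(i)>0$ be the average length of the modules in the underlying $\tau$-orbit. Averaging the additivity of length over almost split sequences gives
\[
2f(i)\geq\sum_{j\in J\setminus\{i\}}a_{ij}f(j),
\]
with strict inequality if $a_{ij}\neq0$ for some $j\notin J$. Every component of the Auslander--Reiten quiver of a representation-finite algebra contains a projective module \cite[Section VI.1]{ARS}. So in each connected component of $J$, at least one of the inequalities is strict. An indecomposable generalized Cartan matrix $C$ admitting a vector $f>0$ with $Cf\geq0$ and $Cf\neq0$ is of finite type, and so has a finite Weyl group \cite[Theorem 4.3 and Proposition 4.9]{Kac}.
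\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite} and Corollary~\ref{equi}]
Suppose that $g_E$ is straight. We have $\rho_0(v_n(E))\leq v_n(E)$. So $\rho_0(v_n(E))$ has a reduced word which is a subword of $(E\times\Z)_{[0,n)}$, and this word uses only letters in $K_0$. A letter in $K_0\setminus J$ has no position of degree $2N$ or more. Hence the subword consists of at most $2N^2$ positions, followed by a reduced word in $W_J$. By Lemma~\ref{periodic} its length is bounded independently of $n$. Thus $g_E$ is anchored. The assertions about quotient closed subcategories now follow from Theorem~\ref{main} and Lemma~\ref{forget}.

The duality $X\mapsto X^*$ matches the submodule closed subcategories of $\mod A$ with the quotient closed subcategories of $\mod A^{\mathrm{op}}$. The bijection $(X,n)\mapsto(X^*,-n)$ from $\Omega_A$ to $\Omega_{A^{\mathrm{op}}}$ takes letters to letters, and preserves the products $a_{ij}a_{ji}$. It therefore identifies $W_{A^{\mathrm{op}}}$ with $W_A$, and the shift for $A^{\mathrm{op}}$ with $\sigma^{-1}$. Under this identification the element $g_{E^*}$ becomes
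\[
s_E\sigma^{-1}=s_E\,g_E^{-1}\,s_E^{-1}.
\]
This element has length $|E|$, and the lengths of its powers differ from those of the powers of $g_E$ by a bounded amount. So $g_{E^*}$ is straight if and only if $g_E$ is. Also, $g_{E^*}$ and $g_{F^*}$ are conjugate if and only if $g_E$ and $g_F$ are. Applying the first paragraph to $A^{\mathrm{op}}$ thus gives the assertions about submodule closed subcategories.

Finally, $|D|=|D'|$ because conjugate straight elements have equal length. So $\C_D\mapsto\C_{D'}$ is a bijection which preserves the number of indecomposables, and the corollary follows.
\end{proof}

\begin{example}
In infinite type one might count cofinite subcategories by the number of missing indecomposables. The analogue of Corollary~\ref{equi} is then false.

Let $|D|=2$. By Theorem~\ref{criterion} and Proposition~\ref{bound}(2), $\C_D$ is quotient closed exactly when $D$ consists of two projectives, or $D=\{P,X\}$ with $P$ projective, $X$ non-projective and $d(P,X)\neq0$. (In the second case $\tau X\neq P$, and (b) holds once $\mu(P)$ is large.) For fixed $P$, the map $X\mapsto\tau X$ identifies such modules $X$ with the isomorphism classes of indecomposable summands of $\rad P$.

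Now let $A$ be given by the quiver with an arrow $a\colon0\to1$ and two arrows $b,c\colon1\to2$, with the relation $ab=0$. The radicals of the three indecomposable projectives have $1$, $1$ and $0$ isomorphism classes of indecomposable summands. For the modules $I/\soc I$, with $I$ indecomposable injective, the numbers are $0$, $1$ and $2$. So five quotient closed subcategories, but six submodule closed subcategories, miss exactly two indecomposables.
\end{example}

\section{Connection to the work of Oppermann, Reiten and Thomas}

In this section we explain how the bijection of \cite{ORT}, in the generality of \cite{Got}, follows from Theorems~\ref{criterion} and~\ref{comb}.

Let $A$ be a connected hereditary Artin algebra with Weyl group $W$. Number the indecomposable projectives $P_1,\dots,P_n$ so that $\Hom(P_j,P_i)=0$ for $i<j$. Let $\Omega$ be the set of indecomposable preprojective modules, and give $\tau^{-k}P_j$ the letter $j$ and the degree $k(n+1)+j$. By the structure of the preprojective component \cite[Chapter VIII]{ARS}, this is a layered word of period $n+1$ for $W$. Its translation $\tau$, its projective positions and its numbers $d(y,x)$ agree with the module-theoretic ones.

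\begin{corollary}[\cite{ORT,Got}]
The cofinite quotient closed subcategories of $\mod A$ are in bijection with $W$. The subcategory corresponding to $w$ misses the modules which form the lexicographically first reduced subword for $w$ in $\Omega$.
\end{corollary}

\begin{proof}
Suppose that $\C_D$ is cofinite and quotient closed. By Proposition~\ref{bound}(2), each module in $D$ lies in a component of the Auslander--Reiten quiver containing a projective, so $D\subseteq\Omega$. For a finite set $D\subseteq\Omega$, condition (b) of Theorem~\ref{criterion} says that $D$ admits a superadditive function. By Theorem~\ref{comb}, this holds if and only if $D$ is leftmost in $\Omega$. By Lemma~\ref{sorting}(3) and the exchange condition, the finite leftmost sets are exactly the lexicographically first reduced subwords for their products.

It remains to see that each $w\in W$ has a reduced word inside $\Omega$. In infinite type this is clear, since $\Omega$ is the word $s_1\cdots s_ns_1\cdots s_n\cdots$. In finite type, the zero subcategory is cofinite and quotient closed, so the whole word $\Omega$ is reduced. Its length is the number of positive roots \cite{DR}. So it is a reduced word for the longest element of $W$, and it contains a reduced word for every element.
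\end{proof}

\end{document}
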